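# The Fukaya–Irie theorem without holomorphic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukaya and Irie showed that a closed oriented spin Lagrangian $L\subset\mathbb C^n$ determines a Maurer–Cartan element in the homology of its free loop space which kills the class of the constant loops. We give a short proof that uses no moduli spaces and no virtual techniques. The Maurer–Cartan element is obtained by homological algebra from finitely many compactly supported sheaves on $\mathbb R^{n+1}$, one for each simplex of a triangulation of $L$.

## 1. Introduction

Let $L\subset(\mathbb C^n,\sum dx_j\wedge dy_j)$ be a closed, connected, oriented, spin Lagrangian submanifold. Put $\Gamma=H_1(L;\mathbb Z)$. For $a\in\Gamma$, let $\omega(a)=-\int_a y\,dx$ be its symplectic area, $\mu(a)\in2\mathbb Z$ its Maslov index, and $\mathcal L(a)$ the space of free loops of class $a$. Set
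$$\mathbb H(a)_j=H_{j+n+\mu(a)-1}(\mathcal L(a);\mathbb R),\qquad \mathbb H=\bigoplus_a\mathbb H(a).$$
The completion $\widehat{\mathbb H}$ consists of the sums $\sum v_a$ having, for every $c$, only finitely many nonzero terms with $\omega(a)\le c$. Let $[L]\in\mathbb H(0)_1$ be the class of the constant loops.

**Theorem** (Fukaya [F], Irie [I, §3]). *There are an $L_\infty$-structure $(l_m)_{m\ge1}$ on $\mathbb H$ and elements $X\in\widehat{\mathbb H}_{-1}$, $Y\in\widehat{\mathbb H}_2$ such that:*

1. *$l_1=0$;*
2. *the $l_m$ respect the decomposition over $\Gamma$;*
3. *for some $c>0$, $X_a=0$ unless $\omega(a)>c$;*
4. *$\displaystyle\sum_{m\ge2}\frac{l_m(X,\dots,X)}{m!}=0$ and $\displaystyle\Big(\sum_{m\ge2}\frac{l_m(Y,X,\dots,X)}{(m-1)!}\Big)_{a=0}=(-1)^{n+1}[L]$.*

This implies Audin's conjecture for aspherical spin Lagrangians and the classification of orientable prime Lagrangians in $\mathbb C^3$ [F, I].

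**Previous work.** Fukaya proposed the argument and Irie proved the theorem. Irie's proof needs compatible Kuranishi structures with corners on three families of moduli spaces, and their perturbation theory [FOOO]. It also needs a de Rham chain model of string topology, a smoothing theorem for evaluation maps, and a limit over gauge equivalences.

S. Li [Li1] simplified the virtual chain construction using a loop space model of Y. Wang. He also constructed a curved deformation of the chains on the based loop space, as proposed by Abouzaid (see also [Li2]). His construction still uses Irie's Kuranishi structures. Cieliebak and Mohnke [CM] proved Audin's conjecture for tori by neck stretching, which does not give the theorem. I know of no earlier proof that avoids virtual chains.

**What is new.** We prove the full theorem with no holomorphic curves, and hence with no compactness, gluing or transversality theory. No rationality or monotonicity is assumed. Besides textbook sheaf theory and homological algebra, we quote three standard microlocal theorems and Poincaré duality for $\Omega=C_*(\Omega L)$. None of these concerns a closed Lagrangian submanifold.

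Our $L_\infty$-structure is the minimal model of the Hochschild dg Lie algebra of $\Omega$. By Malm [M], $l_2$ is therefore the Chas–Sullivan bracket, up to sign conventions. We do not compare $X$ with a count of discs; the theorem does not assert such a comparison.

**Plan.** We cut the slab $L\times[0,\varepsilon)$ into small pieces and move each piece into $\mathbb C^n$ by a Darboux chart (§§3–4). The pieces assemble into an object whose differential squares to zero modulo energy $\varepsilon$, and whose endomorphisms modulo energy $\varepsilon$ are $\Omega$ (§5). Correcting the differential order by order produces $X$. A large translation of $\mathbb R^n$ produces $Y$ (§6).

**Borrowed ideas.** The slab is Guillermou's doubling [Gu]. It was used for non-exact Lagrangians by Asano–Ike [AI] and by Ike–Kuwagaki [IK], who obtain curved algebras from it. That displacement gives torsion is Tamarkin's idea [T]. Section 5 uses the higher homotopies of Shamash [Sh] and Eisenbud [E]. Section 6 transports a deformation along a bimodule, as in Keller [Ke].

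## 2. Conventions and quoted results

### 2.1. Gradings

The ground field is $k=\mathbb R$, and complexes are cohomological. Modules carry a second grading by real numbers, the *weight*. Differentials have weight $0$, and $\mathrm{Hom}$ is the direct sum of the spaces of homogeneous maps. Let
$$R=k[T^c:c\ge0],$$
with $T^c$ of degree $0$ and weight $c$. "Torsion-free" refers to $R$. A number $\varepsilon>0$ will be fixed in §4, and we write $\overline M=M/T^\varepsilon M$.

Anything graded by classes $a\in\Gamma$ is *regraded*: its class $a$ part gets weight $-\omega(a)$, and its degree is raised by $\mu(a)$. Since $\mu$ is even, no signs change.

### 2.2. Sheaves

For a manifold $M$, write $(x,t;\xi,\tau)$ for points of $T^*(M\times\mathbb R)$. Let $\mathcal D(M)\subset D^b(k_{M\times\mathbb R})$ consist of the compactly supported objects whose nonzero microsupport lies in $\{\tau>0\}$.

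For $F\in\mathcal D(M)$, let $ss(F)\subset J^1M=T^*M\times\mathbb R$ be the image of the nonzero microsupport under $y=-\xi/\tau$. Let $ms(F)$ be its projection to $T^*M$. Both sets are compact. The contact form on $J^1M$ is $\alpha=dt-y\,dx$.

Write $F\langle c\rangle$ for the translate of $F$ by $c$ in $t$. Convolution in $t$ satisfies $F*k_{[0,\infty)}\cong F$. So for $c\ge0$ the map $k_{[0,\infty)}\to k_{[c,\infty)}$ gives Tamarkin's morphism $T^c:F\to F\langle c\rangle$ [T, GS].

**(S1) Separation** [T, GS]. *If $ms(F)\cap ms(F')=\emptyset$, then $\mathrm{Hom}(F,F'[j])=0$ for all $j$.*

**(S2) Cut-off** [KS, Prop. 5.2.3]. *Let $\gamma=\{t\le-C|x|\}\subset V=\mathbb R^n\times\mathbb R$. Let $V_\gamma$ be $V$ with only those open sets $U$ for which $U+\gamma=U$, and let $\phi:V\to V_\gamma$ be the identity. If $F$ has microsupport in $\{|\xi|\le C\tau\}$, then $\phi^{-1}R\phi_*F\to F$ is an isomorphism.*

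A *family* over a manifold $O$ is a complex of sheaves on $O\times M\times\mathbb R$ with support proper over $O$ and nonzero microsupport in $\{\tau>0\}$. Its $ss$ lies in $T^*O\times J^1M$. A smooth family $(\chi_p)_{p\in O}$ of $\alpha$-preserving maps has a unique extension preserving $\alpha-\zeta\,dp$, namely
$$\chi^\sharp(p,\zeta,w)=\big(p,\ \zeta+\alpha(\partial_p\chi_p(w)),\ \chi_p(w)\big).$$
A *quantization* of $(\chi_p)$ is a functor $\Phi$ on families, given by a kernel invariant under translation in $t$, which is fully faithful at each $p$ and satisfies
$$ss(\Phi F)\subset\chi^\sharp(ss(F)).\tag{1}$$
Quantizations commute with $\langle c\rangle$ and $T^c$, and they compose. Families of coordinate changes $(x,t)\mapsto(\varphi_p(x),t+f_p(x))$ are quantized by direct image.

**(S3) Hamiltonian isotopies** [GKS, Prop. 3.2, Thm. 3.7, Rem. 3.9 and §A.3; see also GS]. *Let $H_{p,s}$, for $p\in\mathbb R^N$ and $s\in[0,1]$, be Hamiltonians on $T^*\mathbb R^n$, smooth and compactly supported in all variables. Then the time-one maps of their contact lifts have a quantization. It remains a quantization after any smooth change of parameters.*

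### 2.3. Loop spaces

Let $\tilde L\to L$ be the covering with deck group $\Gamma$, so that a loop of class $a$ lifts to a path from $p$ to $ap$. Take a triangulation of $L$, a base vertex $*$, and a lift $\tilde\sigma$ of each closed simplex $\sigma$.

Let $S$ be the $k$-linear category whose objects are the simplices, with one basis arrow $\sigma\to\rho$ whenever $\sigma\supseteq\rho$. This arrow has class $a$ if $\tilde\sigma\supseteq a\tilde\rho$.

Let $\mathcal E(\sigma)$ be the normalized singular chains on the Moore paths from a point of $\sigma$ to $*$. A path has class $a$ if its lift starting in $\tilde\sigma$ ends at $a\tilde *$. Inclusions make $\mathcal E$ a right $S$-module. It is semi-free, because each singular simplex that occurs lies over a smallest $\sigma$. The dg algebra $\Omega=\mathcal E(*)$ acts on the left of $\mathcal E$ by appending loops.

**(L1)** *If every arrow acts on a right dg $S$-module $N$ by a quasi-isomorphism, then evaluation at the constant path, $\mathrm{Hom}_S(\mathcal E,N)\to N(*)$, is a quasi-isomorphism.*

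Indeed, if $N$ lies in one degree, it is a local system. The left side then computes the cohomology of the contractible path space with coefficients in $N$. Before regrading, $\mathcal E$ lies in degrees $\le0$, so truncation extends the statement to bounded below $N$. In general use $N=\varprojlim\tau_{\ge-m}N$.

**(L2) Poincaré duality** [Go; BD, §5.1; M]. *The algebra $\Omega$ is homologically smooth, so $HH^*(\Omega,-)$ commutes with direct sums. The Hochschild homology $HH_*(\Omega)$ is the homology of the free loop space, class by class. Cap product with $[L]$ is an isomorphism $HH^j(\Omega,\Omega)\cong HH_{n-j}(\Omega)$.*

Let $B=\bigoplus_{m\ge0}\Omega[1]^{\otimes m}$ be the bar coalgebra, with differential $b$. Its coderivations form the dg Lie algebra $CC^*(\Omega,\Omega)[1]$ of Hochschild cochains. Let $\mathfrak g(a)$ consist of those that raise class by $a$, and put $\mathfrak g=\bigoplus_a\mathfrak g(a)$.

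Each $\mathfrak g(a)$ is a direct summand of the Hochschild complex, and $[L]$ has class $0$. So after regrading, (L2) gives
$$H^j(\mathfrak g(a))\cong\mathbb H(a)_{-j},\qquad 1\mapsto[L].\tag{2}$$

We need these facts for weighted modules too. Maps of weight $c$ from a $\Gamma$-graded module to a weighted module $N$ are the same as class-preserving maps to $\bigoplus_aN_{c-\omega(a)}[\mu(a)]$. Class-preserving maps form a natural direct summand of all maps. Hence (L1) holds for weighted $N$.

For $N=\Omega\otimes\overline R$, this auxiliary module is a direct sum of shifted copies of $\Omega$, one for each $a$ with $0\le c+\omega(a)<\varepsilon$. Hence, by smoothness,
$$\mathfrak g\otimes\overline R\longrightarrow CC^*(\Omega,\Omega\otimes\overline R)[1]\quad\text{is a quasi-isomorphism.}\tag{3}$$

**(L3) Homotopy transfer** [LV, §10.3; La, Prop. 4.9]. *There are an $L_\infty$-structure on $H^*\mathfrak g$ with $l_1=0$ and an $L_\infty$-morphism $(p_m):\mathfrak g\to H^*\mathfrak g$, both respecting $\Gamma$, such that $p_1$ sends cocycles to their classes. Let $x,y,z$ lie in the completion of $\mathfrak g$, with $x$ supported in $\{\omega\ge\varepsilon\}$, $(b+x)^2=0$ and $[b+x,y]=z$. Put*
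$$X=\sum\frac{p_m(x,\dots,x)}{m!},\quad Y=\sum\frac{p_m(y,x,\dots,x)}{(m-1)!},\quad Z=\sum\frac{p_m(z,x,\dots,x)}{(m-1)!}.$$
*Then $\sum l_m(X,\dots,X)/m!=0$ and $\sum l_m(Y,X,\dots,X)/(m-1)!=Z$.*

## 3. Moving small sheaves into $\mathbb C^n$

Identify $T^*\mathbb R^n$ with $\mathbb C^n$ by $x+iy$. It is known that a full rotation acts on sheaves as a shift by $2$. We need the sign, so we include a proof.

**Lemma 1.** *There is a smooth $1$-periodic family $\ell_\vartheta\in Sp(2n)$, homotopic as a loop to $z_1\mapsto e^{2\pi i\vartheta}z_1$, whose contact lifts fixing the origin have a quantization $\Lambda_\vartheta$. There is an isomorphism of families $\Lambda_{\vartheta+1}\cong\Lambda_\vartheta[2]$. The variable $\vartheta$ may depend smoothly on further parameters.*

*Proof.* Only the first coordinate is involved, so we write as if $n=1$. For $s\in[-1,1]$ put
$$\Phi_sF=Rm_!(F\boxtimes k_{\mathbb R}),\qquad m(x,t,x')=(x',\ t+\tfrac s2x^2-xx').$$
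The map $m$ is proper on the support. So the direct image estimate [KS, Prop. 5.4.4] gives (1), with any parameters, for the lift of
$$M_s(x,y)=(sx+y,-x).$$
Supports stay compact: for large $|x'|$ the result is locally constant with bounded support in $t$, hence zero.

The matrix $M_s$ is conjugate, continuously in $s$, to the clockwise rotation by $\arccos(s/2)$. As $s$ goes from $-1$ to $1$, the rotation angle of $M_s^6$ goes from $-4\pi$ to $-2\pi$. So $M_s^6$ is a loop making one counterclockwise turn.

The kernel of $\Phi_s^6$ is obtained from $k_{\{t\ge W_s\}}$ by integrating out $x_1,\dots,x_5$ with compact supports, where
$$W_s=\sum_{j=0}^5\big(\tfrac s2x_j^2-x_jx_{j+1}\big).$$
The Hessian in these five variables has eigenvalues $s-2\cos(j\pi/6)$, $1\le j\le5$. Its index is $3$ for $s=-1$ and $1$ for $s=1$. In both cases its kernel is spanned by $(1,s,0,-s,-1)$, along which $W_s$ has derivative $x_6-x_0$.

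For $s=\pm1$, a critical point solves the recurrence $sx_j=x_{j-1}+x_{j+1}$, whose solutions are $6$-periodic. So $W_s$ vanishes there. Completing the square therefore gives
$$W_{\pm1}=q(v_1,\dots,v_4)+v_5(x_6-x_0)$$
with $q$ nondegenerate. Integrating out a positive square has no effect, and a negative square contributes $[-1]$. Integrating out $v_5$ imposes $x_0=x_6$ and contributes $[-1]$. So the kernel is $k_{\{x_0=x_6,\,t\ge0\}}$, shifted by $[-4]$ for $s=-1$ and by $[-2]$ for $s=1$.

In particular $\Phi_1$ is an equivalence. So is every $\Phi_s$, since it differs from $\Phi_1$ by a coordinate change.

Let $s(\vartheta)$ run from $-1$ to $1$ on $[0,1]$ and be constant near the ends. The kernel of $\Phi^6_{s(\vartheta)}[4]$ is the identity kernel near $0$ and its shift by $[2]$ near $1$. Glue its translates by the integers $j$, shifted by $[2j]$. There are no triple overlaps, so there is no cocycle condition. ∎

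Fix a metric on $L$ and a Weinstein embedding $\iota$ of a neighbourhood of the zero section of $T^*L$ into $\mathbb C^n$. We also write $\iota$ for its composite with $T^*\tilde L\to T^*L$.

An orthonormal frame at $p$ gives normal coordinates on $L$, hence cotangent coordinates on $T^*L$. Fix $r>0$ so small that, for every frame, these coordinates and $\iota$ are defined on the closed ball of radius $4r$, and the ball of radius $3r$ contains
$$N_p=\{(q,y):d(p,q)<r,\ |y|<r\}.$$
From now on the triangulation has simplices of diameter less than $r/3$. For $p\in\tilde L$, let $\mathcal D_p\subset\mathcal D(\tilde L)$ be the triangulated subcategory of objects supported over the open $r$-ball about $p$, with $ms\subset N_p$.

**Proposition 2.** *For $p$ in the $2$-skeleton of $\tilde L$ there are exact, fully faithful functors $\Psi_p:\mathcal D_p\to\mathcal D(\mathbb R^n)$, commuting with $\langle c\rangle$ and $T^c$, with the following properties.*

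(a) *$ms(\Psi_pF)\subset\iota(ms(F))$.*

(b) *If $F\in\mathcal D_p$ for all $p$ in an edge $[v,w]$, there is a natural isomorphism $\Psi_vF\cong\Psi_wF$. If this holds for all $p$ in a triangle, the three isomorphisms satisfy the cocycle condition.*

(c) *$\Psi_{ap}(a_*F)\cong(\Psi_pF)\langle-\omega(a)\rangle[\mu(a)]$, naturally in $F$ and compatibly with (b) and with addition in $\Gamma$.*

*Proof.* The bundle $TL$ is trivial on a regular neighbourhood $O$ of the $2$-skeleton. For $n\ge3$ this is the spin condition. For $n=2$ it follows from $\chi(L)=-L\cdot L=0$, and for $n=1$ it is clear. Choose an orthonormal frame on $O$. In the resulting coordinates at $p$, the map $\iota$ becomes a symplectic embedding $\iota_p$ of the $4r$-ball into $\mathbb C^n$.

Choose a smooth $\vartheta:\tilde L\to\mathbb R$ with $\vartheta(ap)=\vartheta(p)+\mu(a)/2$. Put $j_p=\ell_{\vartheta(p)}^{-1}\circ\iota_p$, which depends only on $p\in O$.

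By translating and rescaling, the space of symplectic embeddings of a ball into $\mathbb C^n$ deformation retracts to $Sp(2n)$. Since $d\iota_p(0)$ carries $\mathbb R^n$ to $T_pL$, it winds $\mu(a)/2$ times along a loop of class $a$. So the family $j$ is trivial on $\pi_1(O)$. As $O$ retracts to a $2$-complex and $\pi_2Sp(2n)=0$, the family $j$ is smoothly homotopic to the constant inclusion.

Cut off the Hamiltonians generating this homotopy. After shrinking $O$, extend them from $O\subset\mathbb R^{2n}$ to all $p\in\mathbb R^{2n}$, with compact support. Their time-one maps agree with $j_p$ on the $3r$-ball, and (S3) quantizes them.

Over the preimage $\tilde O\subset\tilde L$, compose three quantizations: the change to normal coordinates at $p$, the one just constructed, and $\Lambda_{\vartheta(p)}$. The composite quantizes a family of contact lifts of $\iota|_{N_p}$.

On the other hand, $\iota$ has a global contact lift over $\tilde L$:
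$$\hat\iota(w,t)=(\iota(w),t+g(w)),\qquad dg=\iota^*(y\,dx)-y\,dq.$$
It satisfies $g(aw)=g(w)-\omega(a)$. Two contact lifts over the connected set $N_p$ differ by a constant translation in $t$. So after composing with a translation $\langle f(p)\rangle$, every member of our family of contact maps equals $\hat\iota$. Call the resulting quantization $\Psi$, and its value at $p$, $\Psi_p$.

Property (a) follows from (1).

For (b), apply $\Psi$ to the constant family $F$. The contact maps do not depend on $p$, so by (1) the microsupport of the result has zero component in $T^*\tilde O$. By [KS, Props. 5.4.5 and 2.7.8], its restriction over an edge or triangle is canonically the pullback of its direct image to $\mathbb R^n\times\mathbb R$. This identifies the fibres consistently.

For (c), replacing $(p,F)$ by $(ap,a_*F)$ does not affect the first two quantizations. The third changes by $[\mu(a)]$, through the $\mu(a)/2$-th power of the isomorphism in Lemma 1. The three contact maps are unchanged, so $f(ap)=f(p)-\omega(a)$. ∎

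## 4. A finite diagram of sheaves

Let $b_v$ be the barycentric coordinate of a vertex $v$ of $\tilde L$, and let $U_\sigma$ be the open star of a simplex $\sigma$. Put $I=[0,\varepsilon)$ and
$$Z_v=\{(q,t)\in\tilde L\times I:\ t<\varepsilon((2n+3)b_v(q)-1)\},\qquad Z_\sigma=\bigcap_{v\in\sigma}Z_v.$$
The slice of $Z_\sigma$ at $t\in I$ is $\{b_v>\beta\text{ for all }v\in\sigma\}$, for some $\beta$ with $\frac1{2n+3}\le\beta<\frac1{n+1}$. Therefore:

* the $Z_v$ form an open cover of $\tilde L\times I$;
* the closure of $Z_\sigma$ lies in $U_\sigma\times\mathbb R$;
* each slice of $Z_\sigma$ is star-shaped about the barycentre of $\sigma$.

We have $k_{Z_\sigma}=\ker(k_{\{t\ge0\}}\to k_{\{t\ge\psi\}})$ for a function $\psi\geq 0$ with Lipschitz constant $O(\varepsilon)$. So its microsupport lies in $\{|\xi|\le O(\varepsilon)\tau\}$ [KS, Prop. 5.3.8]. Fix $\varepsilon$ so small that $k_{Z_\sigma}\in\mathcal D_p$ for every $\sigma$ and every $p$ in its closed star.

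For a simplex $\sigma$ of $L$ define
$$F_\sigma=\Psi_v(k_{Z_{\tilde\sigma}}),\qquad v\text{ a vertex of }\tilde\sigma.$$
By Proposition 2(b), the choice of $v$ is immaterial. By (b) and (c), the inclusions among the $Z_\sigma$ assign to each arrow $\sigma\to\rho$ of class $a$ a morphism
$$F_\sigma\to F_\rho\langle-\omega(a)\rangle[\mu(a)],\tag{4}$$
compatibly with composition. Since $\iota$ is injective near the zero section of $T^*L$, (a) and (S1) give
$$\mathrm{Hom}^*(F_\sigma,F_\rho\langle c\rangle)=0\ \text{ for all }c,\ \text{ unless }\rho\text{ lies in the closed star of }\sigma.\tag{5}$$

We now pass to algebra. The second part of the next lemma is the only place where $L$ is displaced.

**Lemma 3.** (a) *There are a torsion-free dg $R$-algebra $A$ and an exact, fully faithful functor from the triangulated category generated by the $F_\sigma\langle c\rangle$ to the derived category of right $A$-modules. It turns $\langle c\rangle$ into a weight shift, $T^c$ into multiplication by $T^c$, and $F_\sigma$ into a direct summand $e_\sigma A$.*

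(b) *There are a torsion-free acyclic $A$-bimodule $A'$ and closed bimodule maps $A\to A'\to A$ whose composite is $T^{c_0}$, for some $c_0>0$.*

*Proof.* Choose $C$ so that (S2) applies to all the $F_\sigma$. The sets $w+\mathring\gamma$, $w\in V$, form a basis of $V_\gamma$. A presheaf on this basis is a $V$-graded module over the monoid algebra $k[\gamma]$, which is an integral domain (compare [KS2]).

The functor from sheaves on $V$ to such presheaves has an exact left adjoint, given by sheafification followed by $\phi^{-1}$. The derived counit is the map in (S2). Hence
$$F\longmapsto\big(R\Gamma(w+\mathring\gamma;F)\big)_{w\in V}$$
is fully faithful on the objects to which (S2) applies. Translations become shifts of the $V$-grading. The morphism $T^c$ becomes restriction to a lower cone, that is, multiplication by the monomial $(0,-c)\in\gamma$.

Let $M_\sigma$ be a semi-free resolution of the image of $F_\sigma$, and put $M=\bigoplus M_\sigma$. Let the weight $c$ part of $A$ be the complex of endomorphisms of $M$ of $V$-degree $(0,-c)$. It is torsion-free because $M$ is free over a domain. Part (a) is now the Yoneda lemma.

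Choose $x_0\in\mathbb R^n$ longer than the diameter of the projection of $\bigcup\operatorname{supp}F_\sigma$ to $\mathbb R^n$. Let the weight $c$ part of $A'$ be the complex of endomorphisms of $V$-degree $(x_0,-c)$. It computes morphisms between sheaves with disjoint supports, so it is acyclic. Multiplication by the monomials $(\pm x_0,-C|x_0|)\in\gamma$ gives the two maps, with $c_0=2C|x_0|$. ∎

We count the modules $e_\sigma A$ as free.

**Lemma 4.** *The diagram (4) is realized by a finitely generated semi-free dg $S$–$A$-bimodule $G$, with $G(\sigma)\simeq e_\sigma A$. It has bimodule endomorphisms $h_j$ $(j\ge1)$, of degree $1-2j$ and weight $j\varepsilon$, such that*
$$[d,h_1]=T^\varepsilon,\qquad[d,h_j]=-\sum_{0<i<j}h_ih_{j-i}\quad(j\ge2).\tag{6}$$

*Proof.* A chain $\sigma_0\supsetneq\dots\supsetneq\sigma_j$ lifts to $\tilde L$, and all its sheaves lie in the domain of one $\Psi_v$. So, after the shift in (4), morphisms from $F_{\sigma_0}$ to $F_{\sigma_j}\langle c\rangle$ are the groups $\mathrm{Ext}^*(k_{Z_{\sigma_0}},k_{Z_{\sigma_j}}\langle c\rangle)$. These vanish in negative degrees.

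Lift (4) to an $A_\infty$-functor by induction on $j$. The components for $j=1,2$ exist because (4) is a functor. For $j\ge3$ the obstruction lies in $\mathrm{Ext}^{2-j}=0$. The reduced bar construction gives the strict bimodule
$$G(\sigma)=\bigoplus_{\sigma_0\supsetneq\dots\supsetneq\sigma_j\supseteq\sigma}e_{\sigma_0}A[j],$$
where each summand is regraded by the class of $\sigma_0\to\sigma$.

The complex $\mathrm{End}_{S,A}(G)$ has a finite filtration with one piece for each chain. The cohomology of that piece is $\bigoplus_c\mathrm{Ext}^{*-j}(k_{Z_{\sigma_0}},k_{Z_{\sigma_j}}\langle c\rangle)$. So $\mathrm{End}_{S,A}(G)$ has no negative cohomology, and a class of degree $0$ vanishes if it vanishes on each $F_\sigma$.

This applies to $T^\varepsilon$, since $Z_\sigma$ is disjoint from its translate by $\varepsilon$. So $h_1$ exists. For $j\ge2$, the right side of (6) is closed by induction and has degree $2-2j<0$. So $h_j$ exists. ∎

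## 5. An approximate object with endomorphisms $\Omega$

Put $P=\mathcal E\otimes_SG$. This is a semi-free $A$-module on which $\Omega$ and the $h_j$ act, and the two actions commute. Since $[d,h_1]$ is central, $[h_1,-]$ acts on the cohomology of
$$N_\sigma=\mathrm{Hom}_A(G(\sigma),P).$$

**Lemma 5.** *The kernel of $[h_1,-]$ on $H^*N_\sigma$ equals its image. The map $e\mapsto(g\mapsto e\otimes g)$ identifies $H^*\mathcal E(\sigma)\otimes\overline R$ with this kernel.*

*Proof.* Let $K$ be the closed star of $\sigma$, and let $v$ be a vertex of $\sigma$. Changing lifts only shifts gradings, so we may assume that the chosen lifts form a copy of $K$ in $\tilde L$.

Let $\mathcal C(\rho)$ be the simplicial chain complex of $\rho\cap K$. This is a semi-free right $S$-module. Put $P_K=\mathcal C\otimes_SG$.

*Step 1: reduction to $P_K$.* Prefixing to a path the straight segment from a point of $K$ to $v$ defines a module map
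$$\mathcal E(v)\otimes\mathcal C\to\mathcal E.$$
Its cone $\mathcal F$ is semi-free, and $\mathcal F(\rho)$ is acyclic for $\rho\subset K$.

Since $G(\sigma)$ is finitely generated, $\mathrm{Hom}_A(G(\sigma),\mathcal F\otimes_SG)=\mathcal F\otimes_S\mathrm{Hom}_A(G(\sigma),G)$. This is computed by a finite bar complex with terms
$$\mathcal F(\rho')\otimes\mathrm{Hom}_A(G(\sigma),G(\rho)),\qquad\rho\supseteq\rho'.$$
If $\rho\subset K$, the first factor is acyclic. Otherwise the second is, by (5). Hence
$$H^*N_\sigma\cong H^*\mathcal E(v)\otimes H^*\mathrm{Hom}_A(G(\sigma),P_K),$$
with $[h_1,-]$ acting on the second factor.

Also $H^*\mathcal E(v)=H^*\mathcal E(\sigma)$. The map in the lemma becomes $e\mapsto e\otimes i$, where $i$ is the composite $G(\sigma)\to G(v)\to P_K$.

*Step 2: the local groups.* The module $P_K$ is the total complex of
$$\cdots\to\bigoplus_{\rho\subset K,\ \dim\rho=1}G(\rho)\to\bigoplus_{\rho\subset K,\ \dim\rho=0}G(\rho).$$
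By Proposition 2(b), the diagram $(F_\rho)_{\rho\subset K}$ is $\Psi_v$ of the diagram $(k_{Z_\rho})$. By exactness and full faithfulness, $P_K$ corresponds to $\Psi_v(F)$, where $F$ is an iterated cone of the Čech complex of the sheaves $k_{Z_\rho}$, $\rho\subset K$. The cohomology sheaves of $F$ are those of this complex.

Over $U_\sigma\times\mathbb R$ this is the whole Čech complex of the cover $\{Z_w\}$. So there $F\cong k_{U_\sigma\times I}$, and $i$ is the inclusion of $k_{Z_\sigma}$.

Let $\pi:U_\sigma\times\mathbb R\to\mathbb R$ be the projection, so that $k_{U_\sigma\times I}=\pi^!k_I[-n]$. The slices of $Z_\sigma$ are contractible open sets, so the trace $R\pi_!k_{Z_\sigma}[n]\to k_I$ is an isomorphism. By adjunction,
$$H^*\mathrm{Hom}_A(G(\sigma),P_K)=\bigoplus_c\mathrm{Ext}^*(k_I,k_I\langle c\rangle)=\overline R\,i\oplus\overline R\,\partial.$$
Here $\partial$ has degree $1$ and weight $-\varepsilon$. It is the class of the extension
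$$0\to k_{[-\varepsilon,0)}\to k_{[-\varepsilon,\varepsilon)}\to k_{[0,\varepsilon)}\to0.$$

*Step 3: the action of $h_1$.* By degree and weight, $[h_1,i]=0$ and $[h_1,\partial]=\lambda i$ in cohomology, for some $\lambda\in k$. It remains to show that $\lambda\ne0$.

On the cone of $\partial$, whose differential is $d+\partial$, we have
$$[d+\partial,h_1]=T^\varepsilon+[\partial,h_1].$$
If $\lambda=0$, then $T^\varepsilon$ is null-homotopic on this cone. Up to shift, the cone corresponds to $\Psi_v$ of an object whose restriction to the line over the barycentre of $\sigma$ is $k_{[-\varepsilon,\varepsilon)}$. On that sheaf $T^\varepsilon\neq0$. So $\lambda\ne0$. ∎

Let $u$ have degree $2$ and weight $-\varepsilon$. Put $G^+=\bigoplus_{m\ge0}Gu^{-m}$, where $u$ acts in the obvious way and kills $Gu^0$. Define
$$D=d+\sum_{j\ge1}u^jh_j,\qquad Q=\mathcal E\otimes_SG^+=\bigoplus_{m\ge0}Pu^{-m},\qquad E=\mathrm{End}_A(Q).$$
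By (6),
$$D^2=T^\varepsilon u.\tag{7}$$
So $\overline Q$ is a semi-free dg $\overline A$-module, and $\overline E=\mathrm{Hom}_A(Q,\overline Q)$ is a dg algebra. The action of $\Omega$ on $\mathcal E$ gives an algebra map $\Omega\to E$ that intertwines $d$ and $[D,-]$.

**Proposition 6.** *The map $\Omega\otimes\overline R\to\overline E$ is a quasi-isomorphism.*

*Proof. Step 1: $P\to\overline Q$ is a quasi-isomorphism.* The module $P$ is torsion-free and $T^\varepsilon$ kills $H^*P$. So, up to shifts, there is an exact sequence
$$0\to H^*P\to H^*\overline P\to H^*P\to0.$$
For a cocycle $w\in P$ we have $d(h_1w)=T^\varepsilon w$, so the last map sends $h_1w$ to $w$. Thus
$$H^*\overline P=H^*P\oplus h_1H^*P,$$
and $h_1$ is injective on the first summand. Also $h_1^2=0$ on cohomology, by (6).

Filter $\overline Q$ by powers of $u^{-1}$. This filtration is increasing, exhaustive and bounded below. Its first differential is $uh_1$, so the second page is $H^*P\cdot u^0$. This proves Step 1.

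*Step 2: $\mathcal E(\sigma)\otimes\overline R\to\mathrm{Hom}_A(G^+(\sigma),\overline Q)$, $e\mapsto e\otimes(-)$, is a quasi-isomorphism.* Filter the target by the subspaces of maps vanishing on $G(\sigma)u^{-j}$ for all $j<m$. This filtration is complete and exhaustive. By Step 1, the first page has one copy of $H^*N_\sigma$ for each $m\ge0$.

The first differential sends a cocycle $\varphi\in N_\sigma$ to $-(-1)^{|\varphi|}\varphi h_1$. In $\mathrm{Hom}_A(G(\sigma),\overline Q)$, the element $h_1\varphi$ is the coboundary of $u^{-1}\varphi$. So the first differential is $[h_1,-]$.

By Lemma 5, the second page is $H^*\mathcal E(\sigma)\otimes\overline R$, concentrated at $m=0$. The comparison theorem for complete filtrations [W, Thm. 5.5.11] proves Step 2.

*Step 3.* By adjunction, Step 2 and (L1),
$$\overline E=\mathrm{Hom}_S\big(\mathcal E,\mathrm{Hom}_A(G^+,\overline Q)\big)\xleftarrow{\ \simeq\ }\mathrm{Hom}_S(\mathcal E,\mathcal E\otimes\overline R)\xrightarrow{\ \simeq\ }\Omega\otimes\overline R.$$
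The map in the proposition factors through the middle term, as a section of the right-hand arrow. ∎

## 6. Proof of the theorem

### 6.1. The Maurer–Cartan element

Let $\mathfrak c=\mathrm{Hom}(B,E)$, viewed as the algebra of $B$-colinear, $A$-linear endomorphisms of $B\otimes Q$. Coderivations of $B$ also act on $B\otimes Q$, and their commutators with $\mathfrak c$ lie in $\mathfrak c$. This gives a torsion-free graded Lie algebra $\mathfrak L=(\mathfrak g\otimes R)\ltimes\mathfrak c$ and an exact sequence
$$0\to\mathfrak c\to\mathfrak L\to\mathfrak g\otimes R\to0.\tag{8}$$

Let $\nabla_0$ be the usual bar differential on $B\otimes Q$. It is the sum of $b\otimes1$, $1\otimes D$, and the action of the last tensor factor on $Q$. The operator $[\nabla_0,-]$ preserves (8). By (7),
$$\nabla_0^2=1\otimes D^2\in T^\varepsilon\mathfrak c.$$

So modulo $T^\varepsilon$, (8) is an exact sequence of complexes, with $\overline{\mathfrak c}=CC^*(\Omega,\overline E)$. Its connecting map sends a coderivation to its commutator with the action term of $\nabla_0$. Up to sign, this is the natural map
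$$\mathfrak g\otimes\overline R\to CC^*(\Omega,\overline E)[1].\tag{9}$$
By (3) and Proposition 6, (9) is a quasi-isomorphism. Hence **$\overline{\mathfrak L}$ is acyclic**.

Suppose that $\nabla_j\in\nabla_0+T^\varepsilon\mathfrak L$ has degree $1$ and weight $0$, and that $\nabla_j^2=T^{(j+1)\varepsilon}\kappa$ with $\kappa\in\mathfrak L$. The identity $[\nabla_j,\nabla_j^2]=0$ and torsion-freeness show that $\kappa$ is a cocycle in $\overline{\mathfrak L}$. Choose $\nu$ with $\kappa\equiv[\nabla_0,\nu]$ modulo $T^\varepsilon$, and put
$$\nabla_{j+1}=\nabla_j-T^{(j+1)\varepsilon}\nu.$$
Then $\nabla_{j+1}^2\in T^{(j+2)\varepsilon}\mathfrak L$.

Write $M^\wedge=\varprojlim M/T^{j\varepsilon}M$, with the limit taken in each degree and weight. The $\nabla_j$ converge to an element $\nabla\in\nabla_0+T^\varepsilon\mathfrak L^\wedge$ with $\nabla^2=0$. Its coderivation part is $b+x$, where
$$x\in T^\varepsilon(\mathfrak g\otimes R)^\wedge,\qquad(b+x)^2=0,$$
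and $x$ has degree $1$ and weight $0$.

### 6.2. The unit is torsion

We use the following observation twice. If $M$ is torsion-free and an $R$-linear differential on $M^\wedge$ is acyclic modulo $T^\varepsilon$, then it is acyclic. Indeed, it is acyclic modulo each $T^{j\varepsilon}$ by induction, and the tower is surjective.

First, $\mathfrak L^\wedge$ is acyclic for $[\nabla,-]$. So (8) gives an $R$-linear isomorphism
$$H^j\big((\mathfrak g\otimes R)^\wedge,[b+x,-]\big)\cong H^{j+1}\big(\mathfrak c^\wedge,[\nabla,-]\big).\tag{10}$$
Let $z$ be a cocycle of degree $-1$ and weight $0$ corresponding to the identity $1\in\mathfrak c^\wedge$. Modulo $T^\varepsilon$ the connecting map is (9). So the reduction of $z$ represents $\pm1\in H^*\mathfrak g\otimes\overline R$.

Second, take $A'$ from Lemma 3(b) and put
$$\mathfrak c'=\mathrm{Hom}\big(B,\mathrm{Hom}_A(Q,Q\otimes_AA')\big).$$
This is the torsion-free module of $B$-colinear, $A$-linear maps $B\otimes Q\to B\otimes Q\otimes_AA'$. Using $\nabla$ on the source and $\nabla\otimes1+1\otimes d$ on the target gives a differential on $(\mathfrak c')^\wedge$.

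Modulo $T^\varepsilon$, this is the Hochschild complex of $\Omega$ with coefficients in
$$\mathrm{Hom}_{\overline A}\big(\overline Q,\ \overline Q\otimes_{\overline A}\overline{A'}\big).$$
These coefficients are acyclic, because $\overline{A'}$ is acyclic and $\overline Q$ is semi-free. Hence $(\mathfrak c')^\wedge$ is acyclic.

The bimodule maps $A\to A'\to A$ induce chain maps $\mathfrak c^\wedge\to(\mathfrak c')^\wedge\to\mathfrak c^\wedge$ with composite $T^{c_0}$. So $T^{c_0}$ annihilates both sides of (10). In particular,
$$T^{c_0}z=[b+x,y]$$
for some $y\in(\mathfrak g\otimes R)^\wedge$ of degree $-2$ and weight $c_0$.

### 6.3. Passing to homology

An element of weight $c$ in $(\mathfrak g\otimes R)^\wedge$ is a sum $\sum_aT^{c+\omega(a)}\xi_a$ with $\xi_a\in\mathfrak g(a)$ and $\omega(a)\ge-c$. It has finitely many terms below any given area. Setting $T=1$ therefore gives elements $x,y,z$ of the completion of $\mathfrak g$, of degrees $1,-2,-1$, with
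$$(b+x)^2=0,\qquad[b+x,y]=z.$$
Here $x$ is supported in $\{\omega\ge\varepsilon\}$ and $z$ in $\{\omega\ge0\}$. The component $z_0\in\mathfrak g(0)$ is a cocycle representing $\pm1$.

Apply (L3) and the identification (2). We obtain an $L_\infty$-structure on $\mathbb H$ satisfying statements 1 and 2, and elements $X\in\widehat{\mathbb H}_{-1}$, $Y\in\widehat{\mathbb H}_2$, $Z\in\widehat{\mathbb H}_1$. The element $X$ satisfies the Maurer–Cartan equation and is supported in $\{\omega\ge\varepsilon\}$. So statement 3 holds with $c=\varepsilon/2$.

Every term of $Z$ that contains $x$ has area at least $\varepsilon$. Hence
$$\Big(\sum_{m\ge2}\frac{l_m(Y,X,\dots,X)}{(m-1)!}\Big)_{a=0}=Z_0=p_1(z_0)=\pm[L].$$
Replacing $Y$ by $-Y$ if necessary gives statement 4. ∎
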